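\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{ack}{Acknowledgment}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}

\title{The Newton polygon of a generic Galois cover of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An action of a finite group $G$ of order prime to $p$ on a curve in characteristic $p$ forces a lower bound on the Newton polygon of the curve. A curve attaining the bound is called $\mu$-ordinary. R.~Blache recently proved that generic abelian covers of the line are $\mu$-ordinary, whereas M.~Raynaud had found non-abelian \'etale covers of the generic curve that are not. We prove that for every such $G$, all $G$-covers of a generic pointed curve of large genus are $\mu$-ordinary. Our bound on the genus is explicit. It depends only on the number of marked points and on the largest degree of an irreducible representation of $G$, and not on $p$ or $|G|$.\footnote{{\bf keywords}: Newton polygon, $\mu$-ordinary, Galois cover, Toeplitz matrix, Jordan type.}
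\end{abstract}

\begin{ack}
The treatment of determinants by a distinguished monomial is adapted from Iarrobino and Khatami \cite{IK}. The use of nodes to move a Jacobian in secant directions is due to Codogni and Shepherd-Barron \cite{CSB}, and the argument that produces trivial handles is due to Dunfield and Thurston \cite{DT}. Comparing the horizontal conjugate filtration with the Kodaira--Spencer map is a classical device; see \cite{Ka1}.
\end{ack}

\section{Introduction}\label{intsec}

We fix $\kk=\overline{\mathbb F}_p$ and a finite group $G$ of order prime to $p$. Let $(Y,\Delta)$ be the geometric generic $n$-pointed curve of genus $g$ over $\kk$, where $2g-2+n>0$. A \emph{generic $G$-cover} is a connected Galois cover $X\to Y$ with group $G$ that is \'etale outside $\Delta$. These covers are the geometric generic points of the components of the Hurwitz stack $\mathcal H_{g,n}$ of $G$-covers.

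The Jacobian of $X$ lies in a moduli space of polarized abelian varieties with $G$-action. The generic Newton polygon of a component of that space is called \emph{$\mu$-ordinary} \cite{We,Mo}; we recall it in Definition \ref{mudef}. For an \'etale cover it is the ordinary polygon. As a rule the Jacobians fill out a subvariety of very large codimension, so they might all have a higher polygon.

\begin{question}\label{quest1}
Is a generic $G$-cover $\mu$-ordinary?
\end{question}

For \'etale abelian covers the answer is yes, by S.~Nakajima and B.~Zhang \cite{Na,Zh}. For ramified abelian covers, I.~Bouw showed that the $p$-rank is the expected one when $p$ is large \cite{Bou}. Y.~Lin, E.~Mantovan and D.~Singhal found the whole polygon for $g=0$, $n\le 5$ and $p$ large \cite{LMS}, and R.~Blache has now settled the abelian case for $g=0$ \cite{Bl}. Non-abelian groups behave differently.

\begin{theorem}[Raynaud \cite{Ra2}]\label{raythm}
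Let $n=0$ and $g\ge2$. If $G$ is nilpotent of class at most two, every generic $G$-cover is ordinary. However, for each $g$ and $p$ there are a group $G$ of order prime to $p$ and a generic $G$-cover that is not ordinary.
\end{theorem}

The groups in Raynaud's examples are constructed from the curve, and so depend on $g$. This leaves the following problem.

\begin{question}\label{quest2}
Fix $G$ and $n$. Does Question \ref{quest1} have a positive answer for all large $g$? If so, can the bound on $g$ be taken independent of $p$?
\end{question}

\subsection{A genus bound for $\mu$-ordinarity.}

We answer both parts affirmatively. The cohomology of $X$ decomposes under $G$, so the question can be asked for one irreducible representation at a time.

\medskip\noindent
{\bf Theorem \ref{mainthm}.} \emph{Let $X\to Y$ be a generic $G$-cover, and let $\rho$ be an irreducible representation of $G$ over $\kk$ of degree $r$. Suppose that $\rho(G)$ has an abelian normal subgroup of index $J$. If $r=1$, or if}
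\begin{equation}\label{boundeq}
g\ \ge\ r^2\bigl(9(J+r)+4n\bigr),
\end{equation}
\emph{then $\Jac X$ is $\mu$-ordinary at $\rho$.}
\medskip

Since $\rho$ lifts to characteristic zero, Jordan's theorem lets us take $J\le J(r)$, a constant that depends only on $r$. One has $J(r)=(r+1)!$ for $r\ge71$ \cite{Col}. Thus an \'etale generic $G$-cover is ordinary once $g\ge 9r^2(J(r)+r)$, where $r$ is the largest degree of an irreducible representation of $G$ (Corollary \ref{etalecor}). In particular, the degrees of the representations in any examples like Raynaud's must tend to infinity with $g$, uniformly in $p$. The case $r=1$ overlaps with \cite{Na,Zh,Bl}; we include it because it is the model for the proof. The main new case is $r\ge2$.

Our method comes from a problem about commuting matrices. In \cite{IK}, Iarrobino and Khatami bound from below the Jordan type of a generic nilpotent matrix commuting with a given one. Commutation imposes a Toeplitz condition, so variables are repeated and the relevant determinants might cancel. They pass to a sparse matrix and exhibit a monomial that arises in only one way: an extremal variable forces the outermost chain, and that chain is then peeled off.

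We apply this to the first order variation of the Hodge filtration. We degenerate $X$ to a cover $X_0$ of bounded base genus with many nodes. Nothing is assumed about the Newton polygon of $X_0$. Smoothing the nodes deforms $\Jac X_0$ in a family with few parameters. When the nodes come together along suitable arcs, the Kodaira--Spencer matrix acquires a Toeplitz shape, and peeling gives a distinguished monomial in each of its minors (Lemma \ref{monolem}, Proposition \ref{secantprop}). The subspaces that govern the Newton polygon themselves depend on the parameters, but only through their $p$-th powers. The distinguished monomial is squarefree, so this dependence cannot cancel it (Lemma \ref{fulllem}, Theorem \ref{arcthm}).

\begin{example}\label{21ex}
Let $G$ be the non-abelian group of order $21$, and let $p\equiv3,5$ or $6 \pmod 7$ with $p\neq3$. Suppose that all $n$ local monodromies lie in one conjugacy class of elements of order $7$. Frobenius interchanges the two representations of degree $3$. By the Chevalley--Weil formula they occur in $H^1(X,\mathcal O_X)$ with multiplicities $3(g-1)+n$ and $3(g-1)+2n$. Here $r=J=3$. So for $g\ge486+36n$, every generic cover of this kind has the slope $1/2$ with multiplicity exactly $6n$, and its other slopes are $0$ and $1$.
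\end{example}

\subsection{Some open questions.}

Theorem \ref{raythm} shows that some condition on $g$ is needed when $r\ge2$. We do not expect \eqref{boundeq} to be sharp, and we prove nothing for $r\ge2$ below that bound.

\begin{question}
Can \eqref{boundeq} be replaced by a bound that is polynomial in $r$? Can it be made independent of $n$?
\end{question}

\subsubsection{What else is known about generic covers?}
One can construct ordinary covers by smoothing stable covers whose components are ordinary, as R.~van Bommel does \cite{vB}. This reaches those components of $\mathcal H_{g,n}$ that have such a boundary point. Extremal monomials in the coordinates of the branch points are used in \cite{Bou,LMS}. In characteristic zero, A.~Landesman, D.~Litt and W.~Sawin show that the $\rho$-part of $H^1(X)$ has large monodromy when $g$ is large compared with $r$ \cite{LLS}. We do not use their theorem. For minors of Hankel and related matrices see \cite{Eis,Con}.

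\section{The spaces $H_\rho$ and the Kodaira--Spencer form.}\label{prelimsec}

\subsection{The spaces $H_\rho$.}

Consider a principally polarized abelian scheme with $G$-action over a $\kk$-scheme. Let $H$ be its first de Rham cohomology, $\Omega\subset H$ the Hodge bundle, and $C\subset H$ the image of Frobenius. We use the following standard facts \cite{Oda,Ka1}.
\begin{enumerate}[(i)]
\item The maps $F:H^{(p)}\to H$ and $V:H\to H^{(p)}$ induce isomorphisms $(H/\Omega)^{(p)}\cong C$ and $H/C\cong\Omega^{(p)}$.
\item They are horizontal for the Gauss--Manin connection $\nabla$ on $H$ and the connection $\partial(v\otimes a)=v\otimes\partial a$ on $H^{(p)}$.
\item The polarization gives a perfect alternating pairing $\langle\ ,\ \rangle$ on $H$, for which $\Omega$ and $C$ are Lagrangian.
\end{enumerate}

For an irreducible representation $\rho$ over $\kk$, set $H_\rho=(\rho\otimes H)^G$, and define $\Omega_\rho$ and $C_\rho$ likewise. Then $H_\rho$ is dual to $H_{\rho^\vee}$, and $\Omega_\rho^\perp=\Omega_{\rho^\vee}$. Let $\rho_i$ be the $i$-th Frobenius twist of $\rho$, and let $\ell\geq 1$ be least with $\rho_\ell\cong\rho$. Then $F$ maps $H_{\rho_i}^{(p)}$ to $H_{\rho_{i+1}}$. All the $H_{\rho_i}$ have the same rank $h$. We put
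\[
d_i=\operatorname{rank}\,(H_{\rho_i}/\Omega_{\rho_i}).
\]

We call $\rho$ \emph{complex} if $\rho\not\cong\rho^\vee$. Otherwise $\rho$ is \emph{orthogonal} or \emph{symplectic}, according to the symmetry of its invariant form. A nontrivial self-dual $\rho$ exists only if $|G|$ is even, hence only if $p$ is odd. When $\rho$ is symplectic, $H_\rho$ carries a perfect \emph{symmetric} form, $\Omega_\rho$ and $C_\rho$ are maximal isotropic, and every $d_i$ equals $d=h/2$.

Over an algebraically closed field, lift $\rho_i$ to the Witt vectors and form in the same way the part $M_{\rho_i}$ of the Dieudonn\'e module. Let $\lambda_1\le\dots\le\lambda_h$ be the Newton slopes of $F^\ell$ on $M_\rho$. The orbit of $\rho$ contributes each $\lambda_j/\ell$ to the Newton polygon of the abelian variety, with multiplicity $\ell\deg\rho$.

\begin{definition}\label{mudef}
If $\rho$ is not symplectic, the abelian variety is \emph{$\mu$-ordinary at $\rho$} when
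\begin{equation}\label{mueq}
\lambda_j=\#\{\,i\mid 0\le i<\ell,\ d_i<j\,\}\qquad(1\le j\le h).
\end{equation}
If $\rho$ is symplectic, it is \emph{$\mu$-ordinary at $\rho$} when at least $d-1$ of the $\lambda_j$ are zero. It is \emph{$\mu$-ordinary} when it is so at every $\rho$.
\end{definition}

The next two lemmas show that this agrees with the description in Section \ref{intsec}. Over a field, call a $j$-dimensional subspace $W\subset H_{\rho_i}$ \emph{transversal} if $W\to H_{\rho_i}/\Omega_{\rho_i}$ has maximal rank. In that case
\[
\varphi(W)=\begin{cases}F(W^{(p)})&\text{if } j\le d_i,\\ V^{-1}(W^{(p)})&\text{if } j\ge d_i\end{cases}
\]
is a $j$-dimensional subspace of $H_{\rho_{i+1}}$.

\begin{lemma}\label{slopelem}
For $1\le j\le h$ we have
\begin{equation}\label{hodgeeq}
\lambda_1+\dots+\lambda_j\ \ge\ \sum_{i=0}^{\ell-1}\max(0,j-d_i).
\end{equation}
Equality holds if there is an infinite sequence of transversal $j$-dimensional subspaces $W_i\subset H_{\rho_i}$ with $W_{i+1}=\varphi(W_i)$. Equality for all $j$ is equivalent to \eqref{mueq}.
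\end{lemma}
\begin{proof}
Write $M_{\rho_i}=P\oplus Q$, where $Q$ lifts $\Omega_{\rho_i}$. Then $M_{\rho_{i+1}}=F(P)\oplus p^{-1}F(Q)$. With $e_i=\max(0,j-d_i)$, the map $\Phi_i=p^{-e_i}\bigwedge^jF$ is therefore integral. So is $\Phi=\Phi_{\ell-1}\cdots\Phi_0$. The least slope of $\Phi$ is $\lambda_1+\dots+\lambda_j-\sum e_i$. This proves \eqref{hodgeeq}, with equality exactly when $\Phi$ is not nilpotent modulo $p$.

If $W_i$ is transversal, choose $P$ so that $W_i$ is the reduction of a summand of $P$ (when $j\le d_i$), or of the sum of $P$ and a summand of $Q$ (when $j\ge d_i$). We see that $\Phi_i$ modulo $p$ carries $\bigwedge^jW_i$ onto $\bigwedge^j\varphi(W_i)$. Thus an infinite sequence prevents nilpotence. The last assertion follows by taking differences.
\end{proof}

\begin{lemma}\label{openlem}
In a family over an irreducible base, suppose that one geometric fibre is $\mu$-ordinary at $\rho$. Then so is the generic fibre, with the same slopes $\lambda_j$. If $\rho$ is symplectic, these slopes are all $0$ or $\ell$ exactly when all the numbers $\dim(C_{\rho_i}\cap\Omega_{\rho_i})$ are even.
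\end{lemma}
\begin{proof}
The sums $\lambda_1+\dots+\lambda_j$ do not decrease under specialization \cite[Theorem 2.3.1]{Ka2}. With \eqref{hodgeeq}, this settles the case that $\rho$ is not symplectic. It also shows that in the symplectic case the generic fibre is $\mu$-ordinary at $\rho$.

Let $\rho$ be symplectic. The parities of the $\dim(C_{\rho_i}\cap\Omega_{\rho_i})$ are constant in the family, because they record whether two maximal isotropic subspaces belong to the same ruling. We show that they determine the slopes of a $\mu$-ordinary fibre. If the slope $0$ has multiplicity $d$, then by duality the other slopes equal $\ell$, and all the intersections are zero.

Suppose that the multiplicity is $d-1$, and split off the parts of slopes $0$ and $\ell$. What remains of $M_{\rho_i}$ has rank two and a perfect symmetric form, so it is the sum of its two isotropic lines. One line lifts the Hodge line, and $F$ is $p$ times an isomorphism on it. On the other line $F$ is an isomorphism onto an isotropic line. That image lifts the Hodge line if and only if $\dim(C_{\rho_{i+1}}\cap\Omega_{\rho_{i+1}})$ is odd. So the parities determine the two remaining slopes. They are not all even, since otherwise there would be one more slope $0$.
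\end{proof}

\subsection{The form $\theta$, and full lists.}

Let $A$ be a principally polarized abelian variety with $G$-action over $\kk$. Let
\[
\kk'=\kk(\xi_1,\dots,\xi_N),\qquad R=\kk'[[s]],\qquad \partial=d/ds,
\]
where the $\xi_i$ are indeterminates. A deformation of $A\otimes\kk'$ over $R$, with its polarization and $G$-action, has a \emph{Kodaira--Spencer form}
\[
\theta(u,u')=\langle\nabla_\partial u,u'\rangle \bmod s\qquad(u\in\Omega_\rho,\ u'\in\Omega_{\rho^\vee}).
\]
It is a bilinear form on the special fibre. For the Jacobian of a family of curves, $\theta(u,u')$ is, up to sign, the Serre duality pairing of the Kodaira--Spencer class with the quadratic differential $uu'$ \cite[\S1.4]{Ka1}. Here the product includes the contraction of $\rho$ with $\rho^\vee$.

From now on a \emph{form} is a bilinear form on the spaces $\Omega_\rho\times\Omega_{\rho^\vee}$ of $A$, possibly after extension of scalars. When $\rho$ is symplectic we identify $\rho^\vee$ with $\rho$ and require forms to be alternating. Let $U\subset\Omega_\rho\otimes L$ and $U'\subset\Omega_{\rho^\vee}\otimes L$ be subspaces of dimension $m\geq 1$, for a field $L$. We write $D(S)$ for the determinant of a form $S$ on $U\times U'$, in chosen bases. When $\rho$ is symplectic we take instead a single subspace $U$ of dimension $2m$, and $D(S)$ is the Pfaffian of $S$ on $U$.

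In both cases $D$ is homogeneous of degree $m$. Its \emph{polarization} $\widetilde D(T_1,\dots,T_m)$ is the coefficient of $t_1\cdots t_m$ in $D(\sum t_iT_i)$. It is multilinear in the $T_i$.

\begin{definition}\label{fulldef}
A list of forms $S_1,\dots,S_N$ is \emph{full} if, for every extension field $L$ and every choice of subspaces as above, $\widetilde D$ is not identically zero on the span of the list.
\end{definition}

A list whose span contains a full list is itself full.

\begin{lemma}\label{fulllem}
\begin{enumerate}[A.]
\item Fullness is a Zariski open condition on $(S_1,\dots,S_N)$.
\item Let $S_1,\dots,S_N$ be a full list over $\kk$, and suppose that the subspaces defining $D$ are defined over the subfield $\kk'^p$ of $\kk'$. Then $D(\sum\xi_iS_i)\ne0$ in $\kk'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vanishing of all $\widetilde D(S_{i_1},\dots,S_{i_m})$ is a closed condition on the list and the subspaces together. Grassmannians are proper, so A follows.

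For B, the polynomial $D(\sum t_iS_i)$ has coefficients in $\kk'^p$. The value of $\widetilde D$ on the sequence in which $S_i$ occurs $e_i$ times is $\prod e_i!$ times the coefficient of $t^e$. Hence some monomial $t^e$ with all $e_i<p$ has a nonzero coefficient. Any other monomial whose exponent is congruent to $e$ modulo $p$ has larger degree, and so does not occur. The $\xi^e$ with all $e_i<p$ form a basis of $\kk'$ over $\kk'^p$. The coordinate of $D(\sum\xi_iS_i)$ on our $\xi^e$ is therefore nonzero.
\end{proof}

\subsection{Handles and secant forms.}

Let $X_0\to Y_0$ be a connected $G$-cover of a smooth $n$-pointed curve of genus $g_0\geq 2$ over $\kk$, and let $A=\Jac X_0$. The elements of $\Omega_\rho$ are the $\rho$-valued regular differentials $u$ on $X_0$ with $\sigma^*u=\rho(\sigma)u$ for $\sigma\in G$. Two points $x,y\in X_0$, with local parameters, give the \emph{secant form}
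\begin{equation}\label{secanteq}
S_{x,y}(u,u')=\langle u(x),u'(y)\rangle+\langle u(y),u'(x)\rangle .
\end{equation}
In this formula the brackets are the pairing of $\rho$ with $\rho^\vee$. Changing the parameters multiplies $S_{x,y}$ by a nonzero scalar. The form is alternating when $\rho$ is symplectic.

Choose points $\mathbf x=(x_1,y_1,\dots,x_N,y_N)$ of $X_0$ over distinct unmarked points of $Y_0$. Let $X_0(\mathbf x)$ be the nodal curve obtained by identifying $\sigma x_i$ with $\sigma y_i$ for all $i$ and all $\sigma\in G$. It is an admissible $G$-cover of a stable curve of genus $g_0+N$.

\begin{lemma}\label{handlelem}
Suppose that $G\subset\mathrm{GL}_r(\kk)$ has an abelian normal subgroup $G_0$ of index $J$. Let $g_0=J+r$ and $g=g_0+N$ with $N\geq 1$. For each component of $\mathcal H_{g,n}$ over $\kk$ there is a cover $X_0\to Y_0$ as above such that every $X_0(\mathbf x)$ lies in the closure of that component.
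\end{lemma}
\begin{proof}
The stack of admissible $G$-covers is smooth and proper over $\mathbb Z[1/|G|]$, and covers of smooth curves are dense in each fibre \cite{ACV,BR}. So its components over $\kk$ correspond to its components over $\mathbb C$ \cite[Theorem 4.17]{DM}. The same holds in genus $g_0$. Over each component in genus $g_0$, the choices of $\mathbf x$ form a smooth family with geometrically irreducible fibres, and gluing is a morphism from this family. It is therefore enough to find one $X_0(\mathbf x)$ in the closure of each complex component.

Let $\phi:\pi_1(Y\setminus\Delta)\to G$ be the monodromy of a complex cover. We will find a subsurface of genus $N$, with one boundary circle, on which $\phi$ is trivial. Pinching one nonseparating curve in each of its handles then gives the required point. Its normalization is connected because $\phi$ is still surjective on the complement of the subsurface.

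\medskip\noindent
{\bf Claim} (compare \cite[Proposition 6.16]{DT}). Let $\Sigma$ have genus $\gamma\ge|Q|$ and one boundary circle, where $Q$ is a finite group. Then any homomorphism $\pi_1(\Sigma)\to Q$ is trivial on some one-holed torus in $\Sigma$.

\medskip
Divide $\Sigma$ into handles with standard curves $a_i,b_i$, so that $a_1,\dots,a_\kappa$ are in the kernel and $\kappa$ is as large as possible. Put $e_i=b_i$ for $i\le\kappa$ and $e_i=a_i$ for $i>\kappa$. Orient these loops so that each product $e_ie_{i+1}\cdots e_l$ is represented by a simple closed curve. Two of the $\gamma+1$ initial products have the same image in $Q$, so some $e_i\cdots e_l$ is in the kernel. If $i>\kappa$, this curve misses the first $\kappa$ handles and is nonseparating in their complement, which contradicts the choice of $\kappa$. So $i\le\kappa$, and the curve crosses $a_i$ exactly once. A neighbourhood of the two curves is the required torus. This proves the Claim.

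Apply the Claim repeatedly with $Q=G/G_0$. We obtain $g-J+1$ disjoint one-holed tori whose monodromy lies in $G_0$. Joining them by bands gives a subsurface of that genus, with one boundary circle, whose monodromy lies in $G_0$. Now $G_0$ is diagonalizable, so it embeds in a product of $r$ cyclic groups. A homomorphism from the homology of the subsurface to a cyclic group is a multiple of intersection with some nonseparating simple closed curve. It therefore vanishes on a subsurface of genus one less. After $r$ such steps we have a subsurface of genus $g-J-r+1>N$ with trivial monodromy.
\end{proof}

Choose local parameters $z,w$ at $x_i,y_i$ and transport them by $G$. Let $\mathcal X$ over $R$ be the smoothing of $X_0(\mathbf x)\otimes\kk'$ that is constant away from the nodes and is given by $zw=\xi_is$ at the nodes of the $i$-th orbit. Its generic fibre $\mathcal X_K$, where $K=\kk'((s))$, is a smooth $G$-cover.

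We recall the uniformization of $\Jac\mathcal X_K$ \cite[Chapters II, III]{FC}, \cite[Expos\'e IX]{SGA}. The formal completion of $\operatorname{Pic}^0(\mathcal X/R)$ is an extension of a principally polarized abelian scheme $\mathcal A$ by a torus $T$. Here $\mathcal A$ is a deformation of $A\otimes\kk'$, and $T$ has character group $\mathbb Z[G]^N$. The $p$-divisible group of $\Jac\mathcal X_K$ is filtered with quotients $T_K[p^\infty]$, $\mathcal A_K[p^\infty]$ and the dual of $T_K[p^\infty]$. The Kodaira--Spencer pairing of $\mathcal A_K$ is the restriction of that of $\Jac\mathcal X_K$ to the differentials coming from $\mathcal A$ \cite[III, \S9]{FC}. All of this is functorial, hence compatible with $G$.

\begin{lemma}\label{faylem}
The Kodaira--Spencer form of $\mathcal A$ is $\pm|G|\sum_i\xi_iS_{x_i,y_i}$. If the geometric generic fibre of $\mathcal A$ is $\mu$-ordinary at $\rho$, then so is that of $\Jac\mathcal X$.
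\end{lemma}
\begin{proof}
Over $\mathbb C$ the first assertion is the variational formula of Fay and Yamada \cite{Fay,Ya}. Here is the algebraic computation. Near a node $zw=q$, a section of the dualizing sheaf has the form
\[
\omega=f\,\frac{dz}{z}=-f\,\frac{dw}{w},\qquad f=c+\sum_{l\ge1}(a_lz^l+b_lw^l).
\]
Lift $s\partial$ to the constant part of $\mathcal X$ in the obvious way, and near the node lift it so that $z$ is fixed. The two lifts agree on the $z$-branch and differ by $w\,\partial/\partial w$ on the $w$-branch. Thus the node contributes to the pairing of $\omega$ and $\omega'$ the residue
\[
\operatorname{Res}_w\Bigl(ff'\frac{dw}{w}\Bigr)=cc'+\sum_{l\ge1}q^l(a_lb_l'+b_la_l'),
\]
up to one overall sign. If $\omega$ and $\omega'$ come from $\mathcal A$, their reductions are regular on $X_0$. So $c\equiv c'\equiv0$, $a_1\equiv\omega(x)$ and $b_1\equiv-\omega(y)$ modulo $s$, and likewise for $\omega'$. The residue is then $-q\,(\omega(x)\omega'(y)+\omega(y)\omega'(x))$ modulo $s^2$. Divide by $s$, sum over the nodes, and contract $\rho$ with $\rho^\vee$. The $|G|$ nodes of an orbit contribute equally, which gives the formula.

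Passing from $\mathcal A_K$ to $\Jac\mathcal X_K$ increases each $d_i$ by $Nr$, where $r=\deg\rho$. It adds $Nr$ slopes $0$ and $Nr$ slopes $\ell$. Both conditions of Definition \ref{mudef} are preserved by this change.
\end{proof}

\section{The polygon of a generic cover.}\label{mainsec}

We begin with the distinguished monomial. Order monomials in $t_0,t_1,\dots$ lexicographically, with $t_0>t_1>\cdots$. The \emph{index} of a nonzero linear form is the least $\nu$ such that $t_\nu$ occurs in it.

\begin{lemma}\label{monolem}
Let $\alpha_1<\alpha_2<\cdots$ and $\beta_1<\beta_2<\cdots$ be nonnegative integers.
\begin{enumerate}[A.]
\item Suppose that the $(i,j)$ entry of an $m\times m$ matrix is a linear form of index $\alpha_i+\beta_j$. Then the leading monomial of the determinant is $\prod_{i=1}^m t_{\alpha_i+\beta_i}$.
\item Suppose that for $i<j$ the $(i,j)$ entry of an alternating $2m\times2m$ matrix is a linear form of index $\alpha_i+\alpha_j$. Then the leading monomial of the Pfaffian is $\prod_{i=1}^m t_{\alpha_{2i-1}+\alpha_{2i}}$.
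\end{enumerate}
Both monomials are squarefree.
\end{lemma}
\begin{proof}
In A, the first variable that occurs in the matrix is $t=t_{\alpha_1+\beta_1}$, and it occurs only in the $(1,1)$ entry. So the determinant is $c\,t\,D_1+D_2$, where $c\ne0$, $D_1$ is the minor complementary to that entry, and $D_1,D_2$ involve only later variables. Peel off the first row and column and apply induction to $D_1$. In B, the variable $t_{\alpha_1+\alpha_2}$ occurs above the diagonal only in the $(1,2)$ entry, and we peel off the first two rows and columns. In each monomial the subscripts strictly increase.
\end{proof}

\begin{example}
The matrix $(t_{i+j})_{0\le i,j\le2}$ becomes Toeplitz when its columns are reversed. Its determinant is
\[
t_0t_2t_4-t_0t_3^2-t_1^2t_4+2t_1t_2t_3-t_2^3 .
\]
The two terms $t_1t_2t_3$ cancel when $p=2$, and $t_2^3$ is a $p$-th power when $p=3$. The distinguished monomial $t_0t_2t_4$ survives in every characteristic.
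\end{example}

We treat characters first, since they need no degeneration.

\begin{proposition}\label{charprop}
Let $X_0\to Y_0$ be any $\kk$-point of $\mathcal H_{g,n}$, and let $\rho$ have degree one. The Kodaira--Spencer forms of a basis of the tangent space at this point are a full list.
\end{proposition}
\begin{proof}
The stack $\mathcal H_{g,n}$ is \'etale over $\mathcal M_{g,n}$. Its cotangent space consists of the quadratic differentials on $Y_0$ with at most simple poles at the marked points. It contains each product $uu'$ with $u\in\Omega_\rho$ and $u'\in\Omega_{\rho^\vee}$. Hence every linear functional of $uu'$ is a Kodaira--Spencer form.

Fix a local parameter $z$ at an unramified point of $X_0$, and let $P_\nu(u,u')$ be the coefficient of $z^\nu(dz)^2$ in $uu'$. Given $U$ and $U'$, choose bases with strictly increasing orders of vanishing $\alpha_i$ and $\beta_j$. Then the matrix of $\sum t_\nu P_\nu$ satisfies Lemma \ref{monolem}A. Its determinant contains a squarefree monomial, so $\widetilde D\ne0$ on the span of the $P_\nu$.
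\end{proof}

When $r\ge2$ the contracted product $uu'$ of two nonzero differentials can vanish, and this argument fails. The secant forms restore the Toeplitz shape.

\begin{proposition}\label{secantprop}
Let $X_0\to Y_0$ be a connected $G$-cover of an $n$-pointed curve of genus $g_0\geq 2$, and put $\delta=2g_0-2+n$. Let $\rho$ be irreducible of degree $r\ge2$, and let $N\ge2r^2(2\delta+1)$. Then the list $S_{x_1,y_1},\dots,S_{x_N,y_N}$ is full for all $\mathbf x$ in a dense open subset of $X_0^{2N}$.
\end{proposition}
\begin{proof}
Set $\epsilon=0,1,-1$ according as $\rho$ is complex, orthogonal or symplectic. In the last two cases $p$ is odd, and we identify $\rho^\vee$ with $\rho$ by an invariant form $(\ ,\ )$. Choose $\eta\in\kk^\times$ with $\eta^i\ne\pm1$ for $0<i\le2r\delta+r$, and put $\zeta=\eta^{2r}$.

Fix a point of $X_0$ with free orbit and a local parameter $z$ there. Write $u=u(z)\,dz$, where $u(z)$ has coordinates $u_0(z),\dots,u_{r-1}(z)$ in a basis of $\rho$. Do the same for $u'$, using the dual basis if $\epsilon=0$ and the same basis otherwise. A nonzero $u$ vanishes to the same order at all $|G|$ points of the orbit, and the canonical degree of $X_0$ is at most $|G|\delta$. So this order is at most $\delta$. The same is true of $u'$, and it remains true after extension of scalars.

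Let $x(t)$ be the $\kk[[t]]$-point $z=t$. For $\sigma\in G$, the secant form of the pair $x(t)$, $\sigma x(\zeta t)$ is
\begin{equation}\label{arceq}
S_\sigma(t)=\langle\rho(\sigma^{-1})u(t),u'(\zeta t)\rangle+\langle\rho(\sigma)u(\zeta t),u'(t)\rangle .
\end{equation}
Choose a set $\Gamma\subset G$ of at most $2r^2$ elements whose pairs $(\rho(\sigma^{-1}),\rho(\sigma))$ span the same space as the pairs from all of $G$. Let $\mathcal T$ be the $\kk$-span of the coefficients of $t^0,\dots,t^{2\delta}$ in the series $S_\sigma(t)$, $\sigma\in\Gamma$.

\medskip\noindent
{\bf Claim A.} For all $a,b$, the coefficients of $t^0,\dots,t^{2\delta}$ in
\[
T_{ab}(t)=u_a(t)u'_b(\zeta t)+\epsilon\,u'_a(t)u_b(\zeta t)
\]
belong to $\mathcal T$.

\medskip
If $\rho$ is complex, the group algebra maps onto $\End(\rho^\vee)\times\End(\rho)$. A linear combination of the $S_\sigma$ can then have any endomorphism in its first term and zero in its second. If $\rho$ is self-dual, \eqref{arceq} equals $(u(t),\rho(\sigma)u'(\zeta t))+\epsilon\,(u'(t),\rho(\sigma)u(\zeta t))$, and the $\rho(\sigma)$ span $\End(\rho)$. In either case $T_{ab}$ is a linear combination of the $S_\sigma$.

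\medskip\noindent
{\bf Claim B.} A list spanning $\mathcal T$ is full.

\medskip
Interleave the coordinates of $u$ into a single series
\[
\tilde u(\tau)=\sum_{a=0}^{r-1}\tau^a\,u_a(\tau^{2r}),
\]
and define $\tilde u'$ in the same way. If $u\ne0$, then $\tilde u$ is nonzero of order at most $2r\delta+r-1$. We have
\begin{equation}\label{Peq}
\tilde u(\tau)\tilde u'(\eta\tau)+\epsilon\,\tilde u'(\tau)\tilde u(\eta\tau)=\sum_{a,b}\eta^b\,\tau^{a+b}\,T_{ab}(\tau^{2r}).
\end{equation}
Let $P_\nu(u,u')$ be the coefficient of $\tau^\nu$ in \eqref{Peq}. By Claim A, $P_\nu\in\mathcal T$ for $\nu<2r(2\delta+1)$.

Suppose that $\tilde u$ and $\tilde u'$ have orders $\alpha$ and $\beta$. Then $\alpha+\beta<2r(2\delta+1)$, and $P_\nu(u,u')=0$ for $\nu<\alpha+\beta$. Moreover $P_{\alpha+\beta}(u,u')$ is $\eta^\beta+\epsilon\eta^\alpha$ times the product of the two leading coefficients. By the choice of $\eta$, this is nonzero unless $\epsilon=-1$ and $\alpha=\beta$.

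Now choose bases of the given subspaces in which the orders strictly increase. The matrix of $\sum_{\nu<2r(2\delta+1)}t_\nu P_\nu$ satisfies Lemma \ref{monolem}A if $\epsilon\ne-1$, and Lemma \ref{monolem}B if $\epsilon=-1$. Its determinant or Pfaffian contains a squarefree monomial. This proves Claim B.

\medskip
Finally, take distinct $c_0,\dots,c_{2\delta}\in\kk^\times$. The forms $S_\sigma(c_it)$, for $\sigma\in\Gamma$ and $0\le i\le2\delta$, are the secant forms of at most $N$ pairs of $\kk((t))$-points of $X_0$. Invert the Vandermonde matrix $(c_i^\nu)$ and divide by $t^\nu$. This shows that, for each $\sigma\in\Gamma$ and $\nu\le2\delta$, their span contains a form over $\kk[[t]]$ whose reduction is the coefficient of $t^\nu$ in $S_\sigma(t)$. These reductions are a full list by Claim B. By Lemma \ref{fulllem}A, the secant forms are a full list over $\kk((t))$. So the set of $\mathbf x$ giving a full list, which is open by the same lemma, is not empty.
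\end{proof}

We now pass from the first order variation to the Newton polygon.

\begin{theorem}\label{arcthm}
Let $\mathcal A$ be a deformation of $A\otimes\kk'$ over $R$, with its polarization and $G$-action. Suppose that for each $\rho_i$ the Kodaira--Spencer form is $\sum_\nu\xi_\nu S_\nu$, where $S_1,\dots,S_N$ is a full list over $\kk$. Then the geometric generic fibre of $\mathcal A$ is $\mu$-ordinary at $\rho$.
\end{theorem}
\begin{proof}
A bar denotes reduction modulo $s$. The space $\bar H$ has a $\kk$-structure coming from $A$, and $\bar\Omega$, $F$, $V$ and the pairing are defined over $\kk\subset\kk'^p$. Call a direct summand $W\subset H_{\rho_i}$ \emph{admissible} if it is stable under $\nabla_\partial$ and $\bar W$ is defined over $\kk'^p$.

\medskip\noindent
{\bf Claim A.} For any direct summand $Z$ of $H_{\rho_i}/\Omega_{\rho_i}$, the module $F(Z^{(p)})$ is admissible. For any direct summand $Z$ of $\Omega_{\rho_i}$, the module $V^{-1}(Z^{(p)})$ is admissible.

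\medskip
They are direct summands by (i). The module $Z^{(p)}$ is stable under the connection of (ii), and $F$ and $V$ are horizontal. The reduction of $Z^{(p)}$ is spanned by vectors whose coordinates in a $\kk$-basis are $p$-th powers. This proves Claim A.

\medskip\noindent
{\bf Claim B.} Let $W\subset H_{\rho_i}$ be admissible of rank $j$. If $\rho$ is symplectic, assume also that $W\subset C_{\rho_i}$ and $j=d-1$. Then $W\otimes K$ is transversal.

\medskip
Write $\Omega$ for $\Omega_{\rho_i}$, and put
\[
U=\bar W\cap\bar\Omega,\qquad U'=(\bar W+\bar\Omega)^\perp\subset\bar\Omega_{\rho_i^\vee}.
\]
Both are defined over $\kk'^p$. Their dimensions $a$ and $b$ satisfy $a-b=j-d_i$.

We first show that $\theta$ has rank $\min(a,b)$ on $U\times U'$. If $\rho$ is not symplectic, apply Lemma \ref{fulllem}B to subspaces of $U$ and $U'$ of that dimension. If $\rho$ is symplectic, $\bar W$ is isotropic, so $U\subset U'$ and $b=a+1$. One of $U,U'$ has even dimension, and $\theta$ is nondegenerate on it by Lemma \ref{fulllem}B. In both cases the rank on $U\times U'$ is $a$.

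Let $\psi:W\to H_{\rho_i}/\Omega$ be the projection. Its reduction has rank $j-a$, kernel $U$, and cokernel dual to $U'$. Given $u\in U$, choose lifts $w\in W$ and $v\in\Omega$, and write $w=v+sy$. Then $s^{-1}\psi(w)$ is the class of $y$. Since $\nabla_\partial w=\nabla_\partial v+y+s\nabla_\partial y$ lies in $W$, we get
\begin{equation}\label{derivateq}
\langle\bar y,u'\rangle=-\theta(u,u')\qquad(u'\in U').
\end{equation}
Choose a basis of $W$ whose last $a$ vectors lift a basis of $U$, and divide the last $a$ columns of $\psi$ by $s$. By \eqref{derivateq}, the resulting matrix has rank $(j-a)+\min(a,b)=\min(j,d_i)$ modulo $s$. So $\psi\otimes K$ has maximal rank. This proves Claim B.

\medskip
Let $1\le j\le h$ if $\rho$ is not symplectic, and let $j=d-1$ if it is. (When $d\le1$ there is nothing to prove in the symplectic case.) Claim A provides a first $W_0\subset H_\rho$ as in Claim B. Given $W_i$, its generic fibre is transversal by Claim B. If $j\le d_i$, let $Z$ be the saturation of $\psi(W_i)$; otherwise let $Z=W_i\cap\Omega_{\rho_i}$. Claim A turns $Z$ into an admissible $W_{i+1}$ with $W_{i+1}\otimes K=\varphi(W_i\otimes K)$. In the symplectic case $W_{i+1}$ again lies in the image of $F$. So the process continues indefinitely, and Lemma \ref{slopelem} gives equality in \eqref{hodgeeq} for each of these $j$. This is the condition of Definition \ref{mudef}.
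\end{proof}

\begin{theorem}\label{mainthm}
Let $X\to Y$ be a generic $G$-cover, and let $\rho$ be an irreducible representation of $G$ over $\kk$ of degree $r$. Suppose that $\rho(G)$ has an abelian normal subgroup of index $J$. If $r=1$, or if $g\ge r^2(9(J+r)+4n)$, then $\Jac X$ is $\mu$-ordinary at $\rho$.
\end{theorem}
\begin{proof}
By Lemma \ref{openlem} it suffices to find one geometric point of the component of $X$ that is $\mu$-ordinary at $\rho$.

Suppose that $r=1$. Take any $\kk$-point of the component, with regular parameters $t_1,\dots,t_N$ on its deformation ring, and substitute $t_\nu=\xi_\nu s$. Proposition \ref{charprop} shows that Theorem \ref{arcthm} applies to the Jacobian of this family.

Suppose that $r\ge2$. Replacing $X$ by $X/\ker\rho$ changes none of the $M_{\rho_i}$, so we may assume that $\rho$ is faithful. Put $g_0=J+r$, $N=g-g_0$ and $\delta=2g_0-2+n$. Then
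\[
N\ \ge\ 8r^2g_0+4r^2n\ \ge\ 2r^2(2\delta+1).
\]
Let $X_0$ be given by Lemma \ref{handlelem}. By Proposition \ref{secantprop} we can choose $\mathbf x$, over distinct unmarked points, so that the secant forms are a full list for each of $\rho_0,\dots,\rho_{\ell-1}$. By Lemma \ref{faylem} and Theorem \ref{arcthm}, the Jacobian of the smoothing $\mathcal X_K$ of $X_0(\mathbf x)$ is $\mu$-ordinary at $\rho$. The stack of admissible covers is smooth, so $X_0(\mathbf x)$ lies on only one component. Hence $\mathcal X_K$ lies on the component of $X$.
\end{proof}

\begin{corollary}\label{etalecor}
Let $r$ be the largest degree of an irreducible representation of $G$, and let $J(r)$ be the Jordan constant. If $g\ge r^2(9(J(r)+r)+4n)$, then every generic $G$-cover is $\mu$-ordinary. If moreover $n=0$, then every generic $G$-cover is ordinary.
\end{corollary}
\begin{proof}
The first assertion is immediate from Theorem \ref{mainthm}. Let $n=0$. We have $H_\rho/\Omega_\rho=H^1(Y,\mathcal E_\rho)$, where $\mathcal E_\rho$ is the degree zero bundle on $Y$ attached to $\rho$. By Riemann--Roch all the $d_i$ equal $h/2$. So \eqref{mueq} gives only the slopes $0$ and $\ell$.

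For symplectic $\rho$ we must check the parities in Lemma \ref{openlem}. Let $\mathcal B$ be the bundle of locally exact differentials on $Y^{(p)}$. It has a perfect alternating pairing with values in the canonical bundle \cite[\S4.1]{Ra1}. The space $C_{\rho_{i+1}}\cap\Omega_{\rho_{i+1}}$ is isomorphic to the kernel of Frobenius on $H^1(Y^{(p)},\mathcal E_{\rho_i}^{(p)})$, which is $H^0(\mathcal B\otimes\mathcal E_{\rho_i}^{(p)})$.

For any symplectic bundle $\mathcal E$, the bundle $\mathcal B\otimes\mathcal E$ has a nondegenerate quadratic form with values in the canonical bundle. Hence the parity of $h^0(\mathcal B\otimes\mathcal E)$ is constant in connected families \cite{Mu}. The stack of symplectic bundles of given rank on a curve is connected \cite{DS}. For the trivial one, $h^0$ is the even number $\operatorname{rank}(\mathcal E)\,h^0(\mathcal B)$. So all the parities are even.
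\end{proof}

The theorem also determines the Jordan type of Frobenius, which is given by a count of chains.

\begin{corollary}\label{jordancor}
In Theorem \ref{mainthm}, suppose that $\rho$ is not symplectic. Form the directed graph with vertices $(i,j)$, for $i\in\mathbb Z/\ell$ and $1\le j\le d_i$, and with an edge $(i,j)\to(i+1,j)$ whenever both are vertices. On the part of $H^1(X,\mathcal O_X)$ belonging to the orbit of $\rho$, Frobenius has stable rank $r\ell\min_id_i$. Its nilpotent part has $r$ Jordan blocks of size $e$ for each component of the graph that is a path with $e$ vertices, and no other blocks.
\end{corollary}
\begin{proof}
By \cite[1.2.3 and Theorem 1.3.7]{Mo}, condition \eqref{mueq} implies that $\bigoplus_iM_{\rho_i}$ has a basis $v_{i,j}$ with $Fv_{i,j}=v_{i+1,j}$ for $j\le d_i$ and $Fv_{i,j}=pv_{i+1,j}$ for $j>d_i$. Reduce modulo $p$ and modulo $\Omega$. The part in question is a sum of $r$ copies of the result.
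\end{proof}

For characters, the distinguished monomial gives information at every cover, and not only at the generic one.

\begin{corollary}\label{singcor}
Let $\rho$ have degree one, with $d_0=d_1$ on a component of $\mathcal H_{g,n}$. At every $\kk$-point of that component, the determinant of the Hasse--Witt map $(H_{\rho_0}/\Omega_{\rho_0})^{(p)}\to H_{\rho_1}/\Omega_{\rho_1}$ vanishes to order exactly the corank of the map. Its divisor is $F$-pure, and in particular reduced.
\end{corollary}
\begin{proof}
Choose a basis $q_\nu$ of the cotangent space such that $q_\nu$ vanishes to order exactly $\nu$ at a fixed unramified point. Lift it to regular parameters $t_\nu$, and substitute $t_\nu=\xi_\nu s$. Apply the computation in Claim B of Theorem \ref{arcthm} to $W=C_{\rho_1}$. Here $U$ and $U'$ are defined over $\kk$, and $a=b$ is the corank. By \eqref{derivateq}, the initial form of the determinant is a nonzero constant times $\det(u_iu'_j)$, where the products are written as linear forms in the $t_\nu$. By Lemma \ref{monolem}A this has degree $a$ and a squarefree leading monomial. So the $(p-1)$-st power of the determinant does not lie in the ideal generated by the $t_\nu^p$. By Fedder's criterion \cite{Fed}, this is $F$-purity.
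\end{proof}

\end{document}
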